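\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\title{Connectedness and Smooth Limits of Stable Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{Keywords}: canonically polarized manifolds; smooth limits;
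complete intersections; Hodge index theorem; small resolutions.}
\thanks{\textbf{2020 Mathematics Subject Classification}:
Primary 32G05; Secondary 32J18, 14C20, 14J30.}

\begin{document}

\begin{abstract}
Mu-Lin Li recently proved that a smooth limit of canonically polarized
manifolds is projective in dimension at most three, and need not be
K\"ahler in higher dimensions. We give short proofs of both results. In
the first, the connectedness of complete intersections and classical Hodge
theory replace intersection cohomology, nearby cycles and ADE monodromy.
For the second, we write down an explicit degeneration of cyclic covers of
$\PP^2\times\PP^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Compact complex manifolds are called \emph{deformation equivalent} when
they occur as fibers of one proper holomorphic submersion over a connected
base. By an example of Hironaka \cite{Hironaka}, this relation does not
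preserve the K\"ahler property. Yau asked whether a curvature assumption
restores it.

\begin{quest}[{\cite[Chapter~IX, \S~IV, Problem~55]{SY}}]
Is every compact complex manifold that is deformation equivalent to a
K\"ahler--Einstein manifold of nonpositive scalar curvature itself
K\"ahler?
\end{quest}

By the theorems of Aubin \cite{Aubin} and Yau \cite{Yau}, the compact
manifolds with a K\"ahler--Einstein metric of negative scalar curvature
are those with ample canonical bundle. Following Li \cite{Li}, we call them
\emph{stable manifolds}. If one fiber of a family is stable, then so are
all the fibers outside a proper analytic subset of the base. It therefore
suffices to study families over a disc $\Delta$ whose fibers are stable
away from the origin. For these, Li proved the following two theorems.

\begin{theorem}[cf.\ Theorem~\ref{thm:main}]\label{thm:positive}
Let $\pi\colon\XX\to\Delta$ be a proper holomorphic submersion whose fibers
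$X_t$ are connected of dimension $n$, where $1\le n\le3$. If $X_t$ is
stable for all $t\ne0$, then $X_0$ is projective, and its canonical bundle
is big and semiample.
\end{theorem}

For $n=3$, Li also describes the fibers of the canonical morphism of $X_0$.
Theorem~\ref{thm:main} includes this description.

\begin{theorem}\label{thm:negative}
In each dimension $n\ge4$, some proper holomorphic submersion over $\Delta$
with connected $n$-dimensional fibers has stable fibers over all $t\ne0$
and a central fiber that is Moishezon but not K\"ahler.
\end{theorem}

The purpose of this paper is to give simpler proofs. The main difficulty in
Theorem~\ref{thm:positive} is the semiampleness of $K_{X_0}$. For K\"ahler
morphisms, nefness of the canonical bundle is a deformation invariant
\cite{LLR}, but here the K\"ahler property is part of the conclusion.
Li constructs a relative canonical model and compares $b_2(X_0)$ with the
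intersection cohomology of its central fiber in two ways. This takes the
decomposition theorem, perverse nearby cycles, and the monodromy of
simultaneous resolutions of ADE singularities. The comparison excludes
stable fixed divisors in every dimension, an intermediate result that we
neither use nor reprove.

Our argument runs as follows. As in \cite{Li}, we start from invariance of
plurigenera and finite generation. They give a multiple $L$ of $K_{X_0}$
whose sections extend to $\XX$ and generate its section ring. Let $B$ be
the base locus of $|L|$. Two general sections vanish on the disjoint union
of $B$ and a smooth curve $C$. On a nearby fiber their common zero set is
connected, so all of it lies near $C$, and hence $L^2=[C]$. The Hodge index
theorem then shows that a single general section vanishes on the disjoint
union of $B$ and a smooth surface. A second use of connectedness forces
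$B=\varnothing$. Next, hard Lefschetz on a nearby fiber prevents the
canonical morphism from contracting a surface to a point. Finally, every
contracted curve moves, so the image of any very ample divisor on a
projective modification of $X_0$ is relatively ample.

For Theorem~\ref{thm:negative}, we degenerate a cyclic cover of
$\PP^2\times\PP^2$ so that the total space acquires five singular points,
each with two small resolutions. Resolving them in different ways produces
two curves with opposite homology classes.

Several ingredients come from earlier work. Proposition~\ref{prop:setup}
and Section~\ref{subsec:curves} follow \cite{Li}, and we include their
proofs. Hard Lefschetz was used to constrain contractions in smooth
families by Wi\'sniewski \cite{Wisniewski}. The index theorem is applied to
a fixed part, in combination with a formula for flops, in Li's work on the
Calabi--Yau case \cite{LiCY}. The mechanism of the counterexample is also
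from \cite{Li}: a branched cover produces homologous planes, and only some
of them are flopped. Its local model is the deformation of a Mukai flop
\cite{Huybrechts}. Our simplification is to compactify that model directly,
which removes the need for K3 surfaces, Hilbert schemes and a contraction
theorem.

Section~\ref{sec:preliminaries} states the results we quote.
Sections~\ref{sec:fixed} and~\ref{sec:connected} prove semiampleness,
Section~\ref{sec:projective} proves projectivity, and
Section~\ref{sec:examples} contains the examples.

\section{Preliminaries: conventions and quoted results}
\label{sec:preliminaries}

\subsection{Smooth families and Moishezon manifolds}

A \emph{smooth family} is a proper holomorphic submersion
$\pi\colon\XX\to\Delta$ with connected fibers. We write $X=X_0$. By
Ehresmann's theorem, every inclusion $X_t\subset\XX$ is a homotopy
equivalence. Homology and cohomology have real coefficients. Line bundles
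are written additively, and in products they stand for their first Chern
classes.

A compact manifold $X$ with a big line bundle is Moishezon. By the theorems
of Moishezon and Hironaka, it then has a modification $p\colon W\to X$ with
$W$ smooth and projective, and we may require a given nonzero coherent
ideal to become invertible on $W$. A modification of a normal space is an
isomorphism over the complement of an analytic set of codimension at least
two.

\begin{theorem}[{\cite[Theorem~1.2(i)]{RaoTsai}}]\label{thm:plurigenera}
In a smooth family of Moishezon manifolds, $h^0(X_t,mK_{X_t})$ is
independent of $t$ for each $m\ge1$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~1.1.1]{BCHM}}]\label{thm:generation}
The canonical ring of a smooth projective variety of general type is
finitely generated.
\end{theorem}

\subsection{Connectedness}

\begin{theorem}[{\cite[Section~3.3]{Lazarsfeld}}]\label{thm:connected}
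On an irreducible projective variety of dimension $n$, the common zero set
of any $r<n$ sections of an ample line bundle is connected.
\end{theorem}

This is usually stated for linear sections, to which one reduces by taking
powers. The sections need not be general.

\subsection{Deformations of curves and relative ampleness}

\begin{theorem}[{\cite{Namba}}]\label{thm:douady}
Let $C$ be a compact submanifold of a complex manifold, with normal bundle
$N$. The germ of the Douady space at $[C]$ is the zero locus of a
holomorphic map germ $(H^0(C,N),0)\to(H^1(C,N),0)$. In particular, its
dimension is at least $h^0(C,N)-h^1(C,N)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition~1.4]{Nakayama}}]\label{thm:ample}
Let $f\colon X\to Y$ be a proper morphism of complex spaces. A line bundle
that is ample on $f^{-1}(y)$ is relatively ample over a neighborhood
of~$y$.
\end{theorem}

Consequently, if $Y$ is projective and a line bundle $H$ is ample on every
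fiber, then $X$ is projective. Indeed, for suitable $k>0$ it embeds in
$\PP_Y(f_*\OO_X(kH))$, which is projective by GAGA.

\section{Pluricanonical sections and their fixed part}\label{sec:fixed}

\begin{proposition}\label{prop:setup}
Let $\pi\colon\XX\to\Delta$ be a smooth family with $X_t$ stable for
$t\ne0$. For some $m\ge1$, the line bundle $\LL=mK_{\XX/\Delta}$ and its
restriction $L=\LL|_X$ satisfy the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\LL|_{X_t}$ is ample for every $t\ne0$;
\item $L$ is big, and $\bigoplus_{k\ge0}H^0(X,kL)$ is generated in degree
one;
\item every section of $L$ extends to a section of $\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $k\ge2$ and small $t\ne0$, semicontinuity and Kodaira vanishing
give
\[
 h^0(X,kK_X)\ge h^0(X_t,kK_{X_t})=\chi(X_t,kK_{X_t}).
\]
The right side is a polynomial in $k$, independent of $t$, of degree
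$\dim X$ and with positive leading coefficient. Thus $K_X$ is big and $X$
is Moishezon. The canonical ring is a bimeromorphic invariant of compact
manifolds, so that of $X$ is finitely generated by
Theorem~\ref{thm:generation}. This gives (b) for sufficiently divisible
$m$. By Theorem~\ref{thm:plurigenera} and Grauert's base change theorem,
the fiber of $\pi_*\LL$ at $0$ is $H^0(X,L)$. Since $\Delta$ is Stein, (c)
follows. Condition (a) is the hypothesis.
\end{proof}

Now let $L$ be any line bundle satisfying (b) on a smooth compact threefold
$X$, and let $B$ be the base locus of $|L|$. Choose a smooth projective
modification $p\colon W\to X$ on which the base ideal becomes $\OO_W(-F)$.
Then
\begin{equation}\label{eq:fixed}
 p^*|L|=|M|+F,\qquad \Supp F=p^{-1}(B),
\end{equation}
where $F\ge0$ and $|M|$ has no base points. The next lemma is the usual
orthogonality of the moving and fixed parts.

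\begin{lemma}\label{lem:orthogonal}
We have $M^3>0$, and two general members of $|M|$ have no common point on
$\Supp F$. In particular, $M^2\cdot F=0$.
\end{lemma}

\begin{proof}
Let $q\colon W\to Y$ be the Stein factorization of the morphism defined by
$|M|$. Then $Y$ is normal, and $M=q^*A$ with $A$ ample and globally
generated. By (b), the pullback of every section of $kL$ vanishes along
$kF$. Hence for all $k\ge1$ the inclusions
\[
 H^0(W,kM)\subset H^0(W,kM+F)\subset H^0(W,kM+kF)=H^0(X,kL)
\]
are equalities. So $M$ is big, $q$ is birational, and $M^3>0$.

Moreover, the inclusion $\OO_Y\subset q_*\OO_W(F)$ becomes bijective on
global sections after twisting by $kA$. For large $k$ both twisted sheaves
are globally generated, so $\OO_Y=q_*\OO_W(F)$. Thus $q(\Supp F)$ misses
the open set over which $q$ is an isomorphism, and has dimension at most
one. Two general members of $|A|$ have no common point on such a set.
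\end{proof}

\section{Complete intersections and the base locus}\label{sec:connected}

In this section $\pi\colon\XX\to\Delta$ is a smooth family of threefolds,
$\LL$ is any line bundle on $\XX$ satisfying conditions (a)--(c) of
Proposition~\ref{prop:setup}, and $L=\LL|_X$. We say that sections vanish
\emph{transversally} at a common zero if their differentials there are
linearly independent.

\begin{lemma}\label{lem:separation}
Let $s_1,\dots,s_r\in H^0(X,L)$, where $r=1$ or $2$. Suppose that their
common zero set is a disjoint union $T\sqcup T'$ of closed analytic sets,
that $T\ne\varnothing$, and that they vanish transversally along $T$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L^r=[T]$ in $H^{2r}(X)$;
\item every irreducible component of $T'$ has dimension at least $4-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the sections to $\XX$, and let $\mathcal Z\subset\XX$ be their
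common zero set. Choose disjoint open sets $U\supset T$ and $U'\supset T'$
in $\XX$, with $U$ so small that $s_1,\dots,s_r,\pi$ have independent
differentials along $\mathcal T:=\mathcal Z\cap U$. Since $\pi$ is proper,
we may shrink $\Delta$ so that $\mathcal Z\subset U\cup U'$. Then
$\mathcal T$ is a closed submanifold of $\XX$, and $\mathcal T\to\Delta$ is
a proper submersion. As $T\ne\varnothing$, all its fibers $T_t$ are
nonempty.

For $t\ne0$, the set $\mathcal Z\cap X_t$ is connected by
Theorem~\ref{thm:connected}, and it meets $U$. Therefore
\begin{equation}\label{eq:whole}
 \mathcal Z\cap X_t=T_t\qquad(t\ne0).
\end{equation}
So $T_t$ is a transversal complete intersection in $X_t$, and the class
$\LL^r-[\mathcal T]\in H^{2r}(\XX)$ restricts to zero on $X_t$. By
Ehresmann's theorem it also restricts to zero on $X$, which is (i).

Equation \eqref{eq:whole} also gives $\mathcal Z\cap U'=T'$. Thus $T'$ is
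locally defined by $r$ equations in the fourfold $\XX$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:free}
The linear system $|L|$ has no base points.
\end{proposition}

\begin{proof}
Use the notation of \eqref{eq:fixed}. Choose general sections $s_1,s_2$ of
$L$, and let $S_1,S_2\in|M|$ be the corresponding divisors. By Bertini's
theorem, both $s_1$ and the pair $(s_1,s_2)$ vanish transversally on
$X\setminus B$. Since $M$ is big and globally generated, $S_1$ is a smooth
irreducible surface, and $\Gamma=S_1\cap S_2$ is a nonempty smooth curve
with no component in the exceptional locus of $p$. Put $C=p(\Gamma)$, so
that $p_*\Gamma=C$ as cycles.

By Lemma~\ref{lem:orthogonal}, $\Gamma$ is disjoint from $p^{-1}(B)$. The
common zero set of $s_1,s_2$ is therefore $C\sqcup B$, and
Lemma~\ref{lem:separation}(i) gives $L^2=[C]$. The divisor $p_*F$ is
supported in $B$, so it does not meet $C$. By the projection formula,
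\begin{align*}
 (M+F)^3&=L\cdot C=(M+F)\cdot\Gamma=M^3,\\
 (M+F)^2\cdot F&=C\cdot p_*F=0.
\end{align*}
Subtracting gives $(M+F)^2\cdot M=M^3$. Since $M^2\cdot F=0$, we obtain
\[
 M\cdot F^2=0.
\]

On the projective surface $S_1$ we now have
\[
 (M|_{S_1})^2>0,\qquad M|_{S_1}\cdot F|_{S_1}=0,\qquad (F|_{S_1})^2=0.
\]
By the Hodge index theorem, $F|_{S_1}$ is numerically trivial. It is an
effective divisor, so it is zero. Hence $S_1$ is disjoint from $p^{-1}(B)$,
and the zero set of $s_1$ is $p(S_1)\sqcup B$. By
Lemma~\ref{lem:separation}(ii) with $r=1$, every component of $B$ has
dimension at least three. Since $B\ne X$, it is empty.
\end{proof}

\section{Projectivity of the central fiber in dimension three}
\label{sec:projective}

Let $\pi\colon\XX\to\Delta$ be a smooth family of threefolds with $X_t$
stable for $t\ne0$, and take $L=mK_X$ from Proposition~\ref{prop:setup}. By
Proposition~\ref{prop:free}, $|L|$ defines a bimeromorphic morphism
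\[
 f\colon X\longrightarrow Y=\Proj\bigoplus_{k\ge0}H^0(X,kK_X)
\]
onto a normal projective variety. We have $mK_X=f^*A$ for a suitable very
ample divisor $A$, and pushing forward gives $mK_Y=A$. Thus
\begin{equation}\label{eq:crepant}
 K_X=f^*K_Y,
\end{equation}
so $f$ is crepant and $Y$ has canonical singularities. We keep a smooth
projective modification $p\colon W\to X$.

\subsection{The dimension of the fibers}

\begin{proposition}\label{prop:fibers}
Every fiber of $f$ has dimension at most one. In particular, the image of
each exceptional prime divisor is a curve.
\end{proposition}

\begin{proof}
For $t\ne0$, cup product with $\LL$ is an isomorphism
$H^2(X_t)\to H^4(X_t)$ by the hard Lefschetz theorem. By Ehresmann's
theorem the same holds for $t=0$. If $f$ maps an irreducible surface $E$ to
a point, then $L|_E$ is trivial, so $L\cdot[E]=0$ in $H^4(X)$. Hence
$[E]=0$. This is impossible, because $p^*E$ is a nonzero effective divisor
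on the projective manifold $W$.
\end{proof}

\subsection{Contracted curves move}\label{subsec:curves}

\begin{lemma}\label{lem:move}
Let $C$ be an irreducible curve contracted by $f$. Then $C\simeq\PP^1$, and
$C$ belongs to a nonconstant family, parametrized by a disc, of smooth
rational curves in $X$ contracted by $f$.
\end{lemma}

\begin{proof}
The singularities of $Y$ are canonical, hence rational
\cite[Theorem~5.22]{KM}. Since $p_*\OO_W=\OO_X$, the Leray spectral
sequence gives $R^1f_*\OO_X\subset R^1(f\circ p)_*\OO_W=0$. By
Proposition~\ref{prop:fibers} and the theorem on formal functions,
$R^2f_*\mathcal I_C=0$ for the ideal sheaf $\mathcal I_C$. The exact
sequence
\[
 R^1f_*\OO_X\longrightarrow R^1f_*\OO_C\longrightarrow R^2f_*\mathcal I_C
\]
shows that $H^1(C,\OO_C)=0$, so $C\simeq\PP^1$.

By \eqref{eq:crepant}, $K_{\XX}\cdot C=K_X\cdot C=0$. The normal bundle of
$C$ in $\XX$ thus has rank $3$ and degree $-2$, so its Euler characteristic
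is $1$. By Theorem~\ref{thm:douady}, $C$ moves in a nonconstant family of
smooth rational curves in $\XX$. Each member is compact and connected, so
it lies in a fiber of $\pi$, and it has degree zero against $\LL$. As $\LL$
is ample on the other fibers, it lies in $X$. As $L=f^*A$, it is contracted
by $f$.
\end{proof}

The next statement is needed only for the last assertion of
Theorem~\ref{thm:main}. Let $Z\subset Y$ be the set over which $f$ is not
an isomorphism; it has dimension at most one.

\begin{corollary}\label{cor:duval}
Through all but finitely many points of $Z$ there passes a hyperplane
section $V\subset Y$, transverse to $Z$, such that $V$ has Du Val
singularities and $f^{-1}(V)\to V$ is its minimal resolution. A general
member of the family in Lemma~\ref{lem:move} is an exceptional curve of
such a resolution, over a general point of a curve in $Z$.
\end{corollary}

\begin{proof}
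Take a general pencil of hyperplane sections of $Y$. No member contains a
curve of $Z$. By the theorems of Bertini and Seidenberg, all but finitely
many members $V$ are normal and transverse to $Z$, and $f^*V$ is smooth
with no exceptional component. The excluded members meet $Z$ in a finite
set. For the others, $f^*V\to V$ is a crepant resolution, by
\eqref{eq:crepant} and adjunction. It is therefore the minimal resolution,
and $V$ is Du Val \cite[Theorem~4.20]{KM}. Finally, each fiber of $f$
contains only finitely many curves, so the image point of the moving curve
in Lemma~\ref{lem:move} is not constant.
\end{proof}

\subsection{A relatively ample divisor}

\begin{theorem}\label{thm:main}
Let $\pi\colon\XX\to\Delta$ be a smooth family of threefolds with $X_t$
stable for all $t\ne0$. Then $X_0$ is projective, and $K_{X_0}$ is big and
semiample. The morphism $f$ from $X_0$ to its canonical model is crepant,
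has fibers of dimension at most one, and maps each exceptional prime
divisor onto a curve. Each irreducible curve contracted by $f$ is smooth
and rational, and deforms within $X_0$ to an exceptional curve over a
general transverse Du Val section.
\end{theorem}

\begin{proof}
Everything except projectivity has been proved in
Propositions~\ref{prop:setup}, \ref{prop:free} and~\ref{prop:fibers},
equation \eqref{eq:crepant}, Lemma~\ref{lem:move} and
Corollary~\ref{cor:duval}.

Let $D$ be a very ample divisor on $W$, and put $H=p_*D$, a Cartier divisor
on the manifold $X$. The map $p$ is an isomorphism over $X\setminus\Xi$ for
an analytic set $\Xi$ of dimension at most one. If $C'\not\subset\Xi$ is an
irreducible curve, choose a member of $|D|$ that passes through a point
over $C'\setminus\Xi$ and does not contain the strict transform of $C'$.
Its pushforward meets $C'$ without containing it, so $H\cdot C'>0$.

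Now let $C$ be an irreducible contracted curve. Since $\Xi$ contains only
finitely many curves, Lemma~\ref{lem:move} deforms $C$ to some
$C'\not\subset\Xi$. Hence $H\cdot C=H\cdot C'>0$. The fibers of $f$ have
dimension at most one, so $H$ is ample on each of them. By
Theorem~\ref{thm:ample} and the observation after it, $X$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Bigness is part of Proposition~\ref{prop:setup}. Let $J$ be a product of
$3-n$ curves of genus two, and apply Theorem~\ref{thm:main} to
$\XX\times J\to\Delta$. Then $X_0\times J$ is projective with semiample
canonical bundle. Restricting to $X_0\times\{\mathrm{pt}\}$ gives the same
two properties for $X_0$.
\end{proof}

\section{Non-K\"ahler limits in dimension at least four}
\label{sec:examples}

\subsection{The cone of matrices of rank one}

Let $\Sigma$ be the variety of complex $3\times3$ matrices of rank at most
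one. Its elements are the products $a=xy^{\mathsf T}$ with $x,y\in\C^3$, so
it is the affine cone over $P=\PP^2\times\PP^2$. It has two resolutions
\[
 \Sigma^+=\{(xy^{\mathsf T},[x]):x\ne0\},\qquad
 \Sigma^-=\{(xy^{\mathsf T},[y]):y\ne0\},
\]
both closed in $\Sigma\times\PP^2$. Each is a vector bundle of rank three
over $\PP^2$. Its projection to $\Sigma$ contracts the zero section to the
vertex and is an isomorphism elsewhere. The function
$\tr(xy^{\mathsf T})=\sum x_iy_i$ is a nonzero linear form on every fiber
of either bundle. Therefore
\begin{equation}\label{eq:trace}
 \tr\colon\Sigma^\pm\longrightarrow\C\quad\text{is a submersion.}
\end{equation}

\subsection{The family}

The equation $\tr a=0$ defines a smooth threefold in $P$. Choose a quintic
form $G(a)$ that cuts out a smooth divisor on this threefold, and set
\[
 \mathcal N=\bigl\{([a:z:w],t)\in\PP^{10}\times\Delta:\
 a\in\Sigma,\ \ \tr a=tz,\ \ w^5=z^5+G(a)\bigr\}.
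\]
There are exactly five points of $\mathcal N$ with $a=0$, namely
$([0:1:\zeta],0)$ with $\zeta^5=1$. Near each of them we put $z=1$ and
solve for $t$ and $w$ in terms of $a$. This identifies a neighborhood of
the point with a neighborhood of the vertex in $\Sigma$, and identifies $t$
with the trace.

Resolve one of the five points by $\Sigma^-$ and the other four by
$\Sigma^+$. Call the resulting space $\XX$, and let
$\pi\colon\XX\to\Delta$ be the proper map given by $t$.

\begin{proposition}\label{prop:family}
After shrinking $\Delta$, the map $\pi$ is a smooth family of fourfolds.
For $t\ne0$, the fiber $X_t$ is stable, and the projection
$\rho\colon X_t\to P$, $[a:z:w]\mapsto[a]$, induces an isomorphism
on~$H_2$.
\end{proposition}

\begin{proof}
Over the five points, $\XX$ is smooth and $\pi$ is a submersion by
\eqref{eq:trace}. The rest of $X_0$ is defined, in the manifold
$\{[a:z:w]:a\in\Sigma\setminus\{0\}\}$, by
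\[
 \tr a=0,\qquad w^5=z^5+G(a).
\]
These equations have independent differentials. If $(z,w)\ne(0,0)$, this is
seen by differentiating in $z$ and $w$; if $z=w=0$, it holds by the choice
of $G$. Thus $\XX$ is smooth and $\pi$ is a submersion near $X_0$. By
properness, both hold everywhere after shrinking $\Delta$.

For $t\ne0$, eliminating $z$ exhibits $\rho$ as the cyclic cover
\[
 w^5=(t^{-1}\tr a)^5+G(a).
\]
Its branch divisor $R\subset P$ has bidegree $(5,5)$, and is smooth because
$X_t$ is smooth. The cover is totally ramified along $R$, so $X_t$ is
connected, and so is $X_0$ by Ehresmann's theorem. The ramification formula
gives
\[
 K_{X_t}=\rho^*\bigl(K_P+\OO_P(4,4)\bigr)=\rho^*\OO_P(1,1),
\]
which is ample. Finally, $\rho$ identifies the hyperplane section $\{w=0\}$
of $X_t$ with $R$. So $R$ is a smooth ample divisor in both fourfolds $X_t$
and $P$. By the Lefschetz hyperplane theorem, both inclusions are
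isomorphisms on $H_2$, and hence so is $\rho$.
\end{proof}

\subsection{Two curves with opposite classes}

Let $C_+$ be a line in the zero section of one of the copies of $\Sigma^+$,
and let $C_-$ be a line in the zero section of $\Sigma^-$. Both lie in
$X_0$.

\begin{lemma}\label{lem:opposite}
We have $[C_+]+[C_-]=0$ in $H_2(X_0)$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. Move the two zero sections inside $\XX$ by the
homotopies
\[
 [x]\longmapsto\Bigl(s\,\frac{x\bar x^{\mathsf T}}{|x|^2},[x]\Bigr)
 \in\Sigma^+,\qquad
 [y]\longmapsto\Bigl(s\,\frac{\bar yy^{\mathsf T}}{|y|^2},[y]\Bigr)
 \in\Sigma^-,\qquad 0\le s\le\varepsilon.
\]
Both matrices have trace $s$, so at $s=\varepsilon$ we obtain two maps
$\PP^2\to X_\varepsilon$. Their composites with $\rho$ are
\[
 [x]\longmapsto([x],[\bar x]),\qquad [y]\longmapsto([\bar y],[y]).
\]
Complex conjugation acts by $-1$ on $H_2(\PP^2)$. Hence $C_+$ and $C_-$ are
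homotopic in $\XX$ to cycles in $X_\varepsilon$ whose images in $H_2(P)$
are $(1,-1)$ and $(-1,1)$. The lemma follows from the isomorphisms
\[
 H_2(X_0)\simeq H_2(\XX)\simeq H_2(X_\varepsilon)\simeq H_2(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Take the family of Proposition~\ref{prop:family}. Its central fiber is
bimeromorphic to that of $\mathcal N$, which is projective, so $X_0$ is
Moishezon. A K\"ahler form on $X_0$ would have positive integral over
$C_++C_-$, contrary to Lemma~\ref{lem:opposite}. This settles the case
$n=4$. For $n>4$, multiply the family by $n-4$ curves of genus two. The
fibers over $t\ne0$ remain stable. The central fiber remains Moishezon, and
it is not K\"ahler because it contains $X_0$ as a submanifold.
\end{proof}

\begin{remark}
The example also shows that Proposition~\ref{prop:free} fails for
fourfolds. Using $\Sigma^+$ at all five points gives a projective family in
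$\PP^{10}\times\PP^2\times\Delta$, on which $\OO(k,k)$ satisfies conditions
(a)--(c) for large $k$. This family agrees with $\XX$ outside codimension
two, both in the total space and in the central fiber. The transform $\LL$
of $\OO(k,k)$ on $\XX$ therefore satisfies (a)--(c) as well. But
$\LL|_{X_\varepsilon}=\rho^*\OO_P(2k,k)$, so $\LL\cdot C_-=-k<0$.
\end{remark}

\end{document}
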